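\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,dsfont,hyperref}
\usepackage[left=2.5cm,right=2.5cm,bottom=2cm,top=2cm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Mean}{Mean}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathds{1}}
\allowdisplaybreaks

\begin{document}

\title[Sums of non-negative arithmetic functions]{Optimal bounds for sums of non-negative arithmetic functions with arbitrary poles and density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_n\geq 0$, and suppose that the poles of $A(s)=\sum_n a_nn^{-s}$ are known up to height $T$. Chirre and Helfgott estimate $\sum_{n\leq x}a_n$ with relative error $\pi/T$, provided that the only pole on $1+i[-T,T]$ is a simple pole at $1$. We remove that proviso. We determine the best possible asymptotic bounds for every configuration of poles on the segment and every bound $M\leq\infty$ on the local density of $a_n$.

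We also embed their explicit formula in a one-parameter family, which replaces $\pi/T$ by $(1-1/M)\pi/T$ for sequences of mean $1$. For the primes, under the Riemann hypothesis up to height $T$, this lowers the leading error term by a factor between $\frac34$ and $\frac12$. In particular, $|\psi(x)-x|\leq\frac{\pi}{4\cdot10^{12}}x+112.41\sqrt x$ for all $x\geq1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic problem}
Let $a_n\geq0$, and let $A(s)=\sum_na_nn^{-s}$ converge for $\Re s>1$. A computation can locate the poles of $A(s)$ only up to some height $T$. How well does it determine $\sum_{n\leq x}a_nn^{-\sigma}$?

Chirre and Helfgott \cite[Thm.~1.1]{CH} answer with an explicit formula, assuming that $A(s)$ has a simple pole at $1$, of residue $r$, and no other pole on $1+i[-T,T]$. Their leading error term is $\frac{\pi r}{T}x^{1-\sigma}$, and they show it to be sharp for $\sigma=0$.

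Two questions remain. What are the right bounds when there are several poles on the segment, or poles of higher order? And what are they for a sequence such as $\Lambda(n)$, which a sieve prevents from having the tall, narrow peaks of the extremal examples in \cite{CH}? We treat both questions together.

\subsection{Results}
Fix $T>0$, $\sigma\in\R$ and $b<1<c$, with $b\neq\sigma$. Write
\[\ell=\frac{2\pi}{T},\qquad\lambda=\ell(c-\sigma),\qquad z=\ell(s-\sigma),\qquad q_\theta(z)=\frac{e^{(1-\theta)z}-1}{e^z-1}.\]
Our weights are $W_\theta=W_\theta^\circ+iW_\theta^\star$, where
\begin{equation}\label{eq:W}
W_\theta^\circ(s)=\frac{\ell}{e^z-1}+\frac\ell2\bigl(q_\theta(\lambda)+q_\theta(z)\bigr),\qquad
W_\theta^\star(s)=\frac\ell2\cot(\pi\theta)\bigl(q_\theta(\lambda)-q_\theta(z)\bigr)
\end{equation}
for $0<\theta<1$. At $\theta=0,1$ we define them by continuity.

Let $\mathcal L$ go by straight lines from $b$ to $b+iT$ to $c+iT$. Let $\mathcal C$ go from $c$ to $b$ through the interior of $[b,c]+i[0,T]$, below all poles of $A(s)$ in that interior. Put
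\begin{align*}
Z_\theta(x)={}&\sum_{\rho\in\R,\ \rho>b}\Res_{s=\rho}W^\circ_\theta(s)A(s)x^{s-1}
+2\Re\sum_{\substack{\Re\rho>b\\0<\Im\rho<T}}\Res_{s=\rho}W_\theta(s)A(s)x^{s-1}\\
&+\frac1\pi\Im\int_{\mathcal L}W_\theta(s)A(s)x^{s-1}ds+\frac1\pi\Re\int_{\mathcal C}W^\star_\theta(s)A(s)x^{s-1}ds.
\end{align*}
One normally takes $c=1+1/\log x$. The integrals are then small, since $W_\theta(c+iT)=W_\theta^\star(c)=0$.

\begin{theorem}\label{thm:A}
Let $a_n\geq0$. Assume that $A(s)$ converges for $\Re s>1$ and extends meromorphically to $[b,c]+i[-T,T]$, with no poles on $\mathcal L$. Let $x>0$ and $0\leq\theta<1$. Let $M,\varepsilon\geq0$ and $\Delta>0$ be any numbers such that
\begin{equation}\label{eq:H}
\sum_{y\leq n\leq ye^h}\frac{a_n}{n}\Bigl(\frac xn\Bigr)^{c-1}\leq Mh+\varepsilon
\qquad\text{for }\ 0\leq h\leq\theta\ell,\ \ [y,ye^h]\subset[xe^{-\Delta},xe^{\Delta}].
\end{equation}
Then
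\[Z_{1-\theta}(x)-\ell M\,m_\theta(-\lambda)-\err\leq\frac1{x^{1-\sigma}}\sum_{n\leq x}\frac{a_n}{n^\sigma}\leq Z_\theta(x)+\ell M\,m_\theta(\lambda)+\err.\]
Here, with $\tau=\tan\frac{\pi\theta}2$ and $V=(1+|\lambda|)^2\theta+\frac{\tau}{15(1-\theta)^2}$,
\[m_\theta(\lambda)=\int_0^\theta\frac{e^{-\lambda t}-e^{-\lambda\theta}}{1-e^{-\lambda}}dt,\qquad
\err=\varepsilon V+\frac{\pi\tau}{4T^2}\sum_{|\log(n/x)|>\Delta}\frac{a_n}{n}\,\frac{(x/n)^{c-1}}{\log^2(n/x)},\]
and $m_\theta(0)=\theta^2/2$.
\end{theorem}

Numbers satisfying \eqref{eq:H} always exist. For $\theta=0$ they drop out, and the sum lies between $Z_1(x)$ and $Z_0(x)$. As $c\to1^+$ and $b\to-\infty$, the sums over poles in this case become those of \cite[Thm.~1.1]{CH}. The orders and positions of the poles are now unrestricted, and so is $x$.

Taking $\theta>0$ improves the leading term. Say that the only pole on $1+i[-T,T]$ is a simple one at $1$, of residue $r$, and that $a_n$ has local density at most $M>r$, as in \eqref{eq:cap} below with $k=1$. For $\sigma<1$ and $\lambda_0=\ell(1-\sigma)$, the choice $\theta=r/M$ gives
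\begin{equation}\label{eq:const}
\frac{M}{1-\sigma}\cdot\frac{e^{\lambda_0r/M}-1}{e^{\lambda_0}-1}-o(1)\leq\frac1{x^{1-\sigma}}\sum_{n\leq x}\frac{a_n}{n^\sigma}\leq\frac{M}{1-\sigma}\cdot\frac{1-e^{-\lambda_0r/M}}{1-e^{-\lambda_0}}+o(1).
\end{equation}
The two constants are $\frac r{1-\sigma}\mp\frac{\pi r}T\left(1-\frac rM\right)+O(T^{-2})$.

\medskip
Our second theorem shows that \eqref{eq:const} is sharp, and gives the sharp bounds for all other configurations of poles. Fix an integer $k\geq1$, a number $M\in(0,\infty]$ and a real trigonometric polynomial $p(u)=\sum_{|\gamma|<T}r_\gamma e^{i\gamma u}$ with $0<r_0<M$. Let $\mathcal A$ be the class of non-negative sequences with the following properties. The series $A(s)$ converges for $\Re s>1$, is meromorphic near $1+i[-T,T]$, and is regular at $1\pm iT$. For every $\gamma\in(-T,T)$,
\[\lim_{s\to1+i\gamma}(s-1-i\gamma)^kA(s)=(k-1)!\,r_\gamma.\]
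Finally (this is vacuous if $M=\infty$),
\begin{equation}\label{eq:cap}
\limsup_{y\to\infty}\frac1{\log^{k-1}y}\sum_{y\leq n\leq ye^h}\frac{a_n}n\leq Mh\qquad\text{for all }h>0.
\end{equation}

The answer comes from one linear system. Let $\Gamma\subset\R$ be the group generated by the frequencies of $p$, and put
\[P(u)=r_0+2\sum_{\gamma>0}r_\gamma e^{i\gamma u},\qquad w=\frac M\pi\Im e^{i\pi P/M}\qquad(w=p\text{ if }M=\infty).\]
For a series $f=\sum_tf_te^{itu}$, let $[f]$ be its part with $0\leq t\leq T$. Consider the Toeplitz operator $\mathcal Tf=[wf]$ on $\ell^2(\Gamma\cap[0,T])$. Call the data \emph{non-degenerate} if $\mathcal T\geq\delta$ for some $\delta>0$, and \emph{degenerate} otherwise. In the first case, let $E=\sum_te_te^{itu}$ solve $[wE]=1$, and let $\tilde E=[e^{i\pi P/M}E]$, so that $\tilde E=E$ if $M=\infty$. For $\alpha\in\R$, put
\[B_\alpha(u)=\Im\bigl(e^{-i(\alpha+Tu/2)}E(u)\bigr),\qquad\tilde B_\alpha(u)=\Im\bigl(e^{-i(\alpha+Tu/2)}\tilde E(u)\bigr).\]
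If $M<\infty$, let $\nu_\alpha$ be $M$ times Lebesgue measure on $\{B_\alpha\tilde B_\alpha<0\}$. If $M=\infty$, let $\nu_\alpha$ give mass
\begin{equation}\label{eq:mass}
\frac{2\pi e_0}{T|E(u)|^2-2\Im\bigl(E'(u)\overline{E(u)}\bigr)}
\end{equation}
to each zero $u$ of $B_\alpha$. For $v\in\R$, determine $\alpha_\pm$ modulo $\pi$ by $\tilde B_{\alpha_+}(v)=B_{\alpha_-}(v)=0$, and set
\[U^+(v)=\int_{(-\infty,v]}e^{(1-\sigma)(u-v)}d\nu_{\alpha_+}(u),\qquad U^-(v)=\int_{(-\infty,v)}e^{(1-\sigma)(u-v)}d\nu_{\alpha_-}(u).\]

\begin{theorem}\label{thm:B}
Let $\sigma<1$ and $R(x)=x^{\sigma-1}(\log x)^{1-k}\sum_{n\leq x}a_nn^{-\sigma}$.

\textup{(a)} If the data are non-degenerate, every sequence in $\mathcal A$ satisfies
\[U^-(\log x)-o(1)\leq R(x)\leq U^+(\log x)+o(1)\qquad(x\to\infty).\]
Both bounds are best possible. Given $v\in\R$, $\epsilon>0$ and a sign, there are a sequence in $\mathcal A$, with $A(s)$ meromorphic on $\C$, and $x_j\to\infty$, such that $U^\pm(\log x_j)\to U^\pm(v)$ and $|R(x_j)-U^\pm(v)|<\epsilon$.

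\textup{(b)} If the data are degenerate, they determine the asymptotics: any two sequences $a_n,a_n'$ in $\mathcal A$ satisfy $\sum_n(a_n-a_n')g(n/x)=o(x\log^{k-1}x)$ for all $g\in C_c(0,\infty)$. If $M<\infty$, their functions $R(x)$ also differ by $o(1)$.
\end{theorem}

If $p=r$ is constant, then $\nu_\alpha$ is a square wave of period $\ell$ (a lattice of point masses if $M=\infty$), and $U^\pm$ are the constants in \eqref{eq:const}.

With further poles, the weights of \cite{CH} cease to be optimal. Take $k=1$, $M=\infty$ and $p(u)=1+2r\cos\gamma u$, where $T/2<\gamma<T$ and $0<r<1$. Then $E=(1-re^{i\gamma u})/(1-r^2)$, and
\[U^+(v)-U^-(v)=\frac{2\pi(1-r^2)}{T-(2\gamma-T)r^2-2(T-\gamma)r\cos\gamma v}.\]
The weights $W_0,W_1$ give an interval of length $\ell\left(1+2r(1-\gamma/T)\cos\gamma v\right)$. For $\cos\gamma v\neq1$, this is too long by an unbounded factor as $r\to1$.

\medskip
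For the primes, \eqref{eq:H} follows from the Brun--Titchmarsh inequality. Write
\[C_T=\frac1{2\pi}\log^2\frac T{2\pi}-\frac1{10}\log\frac T{2\pi}.\]

\begin{corollary}\label{cor:psi}
Assume the Riemann hypothesis up to height $T\geq10^7$. For $x\geq9T^2$, both
\[\Bigl|\frac{\psi(x)}x-1\Bigr|\quad\text{and}\quad\Bigl|\sum_{n\leq x}\frac{\Lambda(n)}n-\log x+\gamma_0\Bigr|\quad\text{are at most}\quad\frac\pi{2T}\Bigl(1+\frac{\log3T}{\log x}\Bigr)+\frac{C_T}{\sqrt x},\]
where $\gamma_0$ is Euler's constant.
\end{corollary}

In \cite[Cor.~1.2]{CH}, the first term is $\frac\pi{T-1}$, and $\frac1{6\pi}$ stands in place of $\frac1{10}$. Platt and Trudgian \cite{PT} have verified the hypothesis for $T=3\cdot10^{12}$.

\begin{corollary}\label{cor:all}
For all $x\geq1$,
\[|\psi(x)-x|\leq\frac\pi{4\cdot10^{12}}\,x+112.41\sqrt x.\]
For $x\geq e^{100}$, we have $|\psi(x)-x|\leq6.80\cdot10^{-13}x$.
\end{corollary}

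\subsection{Context and methods}
\subsubsection{Existing results}
The sharp form of the Wiener--Ikehara theorem on a finite segment, for one simple pole, goes back to Graham and Vaaler \cite{GV}. Their approximants are the ones used in \cite{CH}. Those of Carneiro and Littmann \cite{CL} are used for bounded sequences in \cite{CH2}. They are the members $\theta\in\{0,1\}$ and $\theta=\frac12$ of our family. Effective bounds allowing several poles, with no claim of optimal constants, are in \cite{RR}.

The constant $\frac{\pi r}T(1-\frac rM)$ has a classical counterpart. H\"ormander \cite{Ho} showed that a bounded real function with no spectrum in $(-T,T)$ and derivative in $[-r,M-r]$ is bounded by it.

We discuss earlier bounds on $\psi(x)$ in \S\ref{sec:final}.

\subsubsection{Strategy}
As in \cite{CH}, we replace the sharp cutoff by a band-limited function and shift the contour in two halves. However, we let the approximant cross the cutoff on a set of density $\theta$, and pay for this with \eqref{eq:H}. Trading a sign condition for the Brun--Titchmarsh inequality is an idea used for prime gaps in \cite{CMS}.

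The approximants interpolate at the zeros of a Laguerre--P\'olya function. This technique comes from \cite{HV}; see also \cite{CG,LS}. For Theorem~\ref{thm:B}, the nodes must be adapted to the poles. Here we follow the pattern of the Chebyshev--Markov inequalities and of the exponential transform in Markov's moment problem \cite{KN}. The solution $E$ and the linear fractional family in \S\ref{sec:ext} belong to the almost periodic extension theory of \cite{SW,RSW}; we prove what we need. The dimension count in the degenerate case is modelled on one from spectral theory \cite{KLS}.

\subsection{Structure of the paper}
We build the approximants in \S\ref{sec:approx} and prove Theorem~\ref{thm:A} in \S\ref{sec:main}. Section~\ref{sec:opt} proves Theorem~\ref{thm:B}. Section~\ref{sec:lambda}, which does not depend on it, treats $\Lambda(n)$.

\subsection{Notation}
A term $O^*(X)$ has modulus at most $X$. If $F(u)=\int\varphi(t)e^{itu}dt$, the \emph{spectrum} of $F$ is the support of $\varphi$. We write $\Mean f$ for the mean of an almost periodic function. A measure on $\R$ is \emph{translation bounded} if its mass on unit intervals is bounded.

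\section{Approximants with prescribed sign changes}\label{sec:approx}

\subsection{Interpolating the truncated exponential}

\begin{lemma}\label{lem:interp}
Let $G$ be entire and real on $\R$, with only real zeros and $G(0)=0$. Assume that $|G(z)|\ll e^{T|\Im z|}$ on $\C$, and that $|G(z)|\gg e^{T|\Im z|}$ for $|\Im z|$ large. Let $H(z)=G(z)/z$, let $J$ be a bounded open interval free of zeros of $H$, and let $\kappa\in\R$.

There is an entire function $F$ such that, for all $\eta\in J$ and $\Re z\neq\eta$,
\begin{equation}\label{eq:F}
F(z)-e^{\kappa z}\one_{\Re z<\eta}=\frac{H(z)}{2\pi i}\int_{\eta-i\infty}^{\eta+i\infty}\frac{e^{\kappa s}\,ds}{H(s)(z-s)}.
\end{equation}
It satisfies
\begin{equation}\label{eq:growth}
F(z)-e^{\kappa z}\one_{\Re z\leq0}\ll\frac{e^{T|\Im z|}}{1+|z|^2}.
\end{equation}
For real $u\neq\eta$,
\begin{equation}\label{eq:sign}
F(u)-e^{\kappa u}\one_{u<\eta}=\frac{H(u)\,d(u)}{H(\eta)(u-\eta)},\qquad0\leq d(u)\leq\frac{e^{\kappa\eta}}{2\pi}\int_\R\Bigl|\frac{H(\eta)}{H(\eta+it)}\Bigr|dt.
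\end{equation}
\end{lemma}

\begin{proof}
By the residue theorem, the functions defined by \eqref{eq:F} for different $\eta$ agree. Hence they define an entire function. Fix two values of $\eta$. Every $z$ is at distance $\gg1$ from one of the two lines, and the integral on that line is $\ll1/(1+|z|)$. This gives \eqref{eq:growth}.

The identity in \eqref{eq:sign} holds with
\[d(u)=\frac{e^{\kappa\eta}}{2\pi}\int_\R e^{i\kappa t}\,\frac{H(\eta)}{H(\eta+it)}\Bigl(1-\frac{it}{u-\eta}\Bigr)^{-1}dt.\]
By Hadamard's factorization, the integrand is a limit of products of functions $e^{iat}$ and $(1-iat)^{-1}$ with $a$ real. These are positive definite, since $(1-iat)^{-1}=\int_0^\infty e^{iaty}e^{-y}dy$. A continuous, integrable, positive definite function has non-negative integral. The upper bound is clear.
\end{proof}

If $\kappa>0$, then \eqref{eq:growth} and the Paley--Wiener theorem show that $F$ has spectrum in $[-T,T]$.

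\subsection{A periodic family and its transforms}
Let $0<\theta<1$ and $\lambda\in\R$. Apply Lemma~\ref{lem:interp} with $2\pi$ in place of $T$, and with
\[G(y)=\sin\pi y\,\sin\pi(y+\theta),\qquad J=(-\theta,1-\theta),\qquad\kappa=\lambda.\]
For the resulting $F$, put
\[D_{\theta,\lambda}(y)=F(y)-e^{\lambda y}\one_{y\leq0},\qquad g=g_{\theta,\lambda}=\max(-D_{\theta,\lambda},0).\]
By \eqref{eq:F}, $D_{\theta,\lambda}(y)$ is holomorphic in $\lambda$ for $|\Im\lambda|<2\pi$, and is $O(1/(1+y^2))$ locally uniformly in $\lambda$.

\begin{proposition}\label{prop:family}
\textup{(a)} If $\lambda>0$, $0\leq\xi\leq1$ and $z=\lambda+2\pi i\xi$, then
\[\int_\R F(y)e^{2\pi i\xi y}dy=\frac{q_\theta(z-2\pi i)-q_\theta(\lambda)}{e^{2\pi i\theta}-1}.\]
\textup{(b)} For all real $\lambda$, the function $g$ is supported on $\bigcup_{j\in\Z}[j-\theta,j]$, and
\[D_{1-\theta,-\lambda}(-y)\leq g(y)\leq\frac\tau{16\pi y^2},\qquad\int_\R g=m_\theta(\lambda)\leq(1+|\lambda|)\frac{\theta^2}2.\]
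\textup{(c)} The total variation of $g$ is at most $2V$.
\end{proposition}

\begin{proof}
(a) Call the integral $\varphi(\xi)$; it vanishes for $|\xi|\geq1$. We know that $D_{\theta,\lambda}$ vanishes on $\Z\setminus\{0\}$ and on $\Z-\theta$. Poisson summation over $\Z$ and $\Z-\theta$ therefore gives
\[\varphi(\xi)+\varphi(\xi-1)=F(0)+\frac1{e^z-1},\qquad\varphi(\xi)+e^{-2\pi i\theta}\varphi(\xi-1)=\frac{e^{(1-\theta)z}}{e^z-1}.\]
Setting $\xi=0$ shows that $F(0)=q_\theta(\lambda)$. Now solve for $\varphi(\xi)$.

(b) By \eqref{eq:sign} with $\eta=0$, the function $D_{\theta,\lambda}$ has the sign of $G$ away from $0$. This gives the support, and $D_{\theta,\lambda}(0)\leq0$ by left continuity. Replacing $\theta$ by $1-\theta$ turns $H(y)$ into $H(-y)$. Thus $D_{1-\theta,-\lambda}(-y)=-D_{\theta,\lambda}(y)$ for $y\neq0$, and the first inequality follows.

Next, $G\geq-\sin^2\frac{\pi\theta}2$ on $\R$, and $|G(it)|\geq\frac12\sin\pi\theta\,|\sinh2\pi t|$. Hence
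\[g(y)\leq\frac{\sin^2(\pi\theta/2)}{2\pi y^2\sin\pi\theta}\int_\R\frac{2t\,dt}{\sinh2\pi t}=\frac\tau{16\pi y^2}.\]
For $\lambda>0$, the sum $\sum_{j\in\Z}F(j-t)=\varphi(0)$ is independent of $t$. Therefore
\begin{equation}\label{eq:period}
\sum_{j\in\Z}g(j-t)=\frac{e^{-\lambda t}-e^{-\lambda\theta}}{1-e^{-\lambda}}\leq(1+|\lambda|)(\theta-t)\qquad(0\leq t\leq\theta).
\end{equation}
The identity extends to all real $\lambda$ by analytic continuation, as $g=-D_{\theta,\lambda}$ at these points. The inequality holds because $\lambda e^{-\lambda t}/(1-e^{-\lambda})\leq1+|\lambda|$ on $[0,1]$. Integrate over $t$.

(c) Let $\Xi=F'-\lambda F$, whose zeros are the critical points of $e^{-\lambda y}F(y)$. By \eqref{eq:growth} and Cauchy's estimate, $\Xi(z)\ll e^{2\pi|\Im z|}/(1+|z|^2)$. Let $n_\Xi(t)$ and $n_G(t)$ count zeros in $|z|\leq t$. Jensen's formula and a direct count give
\[\int_1^Xn_\Xi(t)\frac{dt}t\leq4X-2\log X+O(1),\qquad\int_1^Xn_G(t)\frac{dt}t=4X+O(1).\]
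By Rolle's theorem, we can choose a zero of $\Xi$ in every gap between consecutive zeros of $H$, except $J$. This accounts for at least $n_G(t)-3$ zeros in $[-t,t]$. So $\Xi$ has at most one further zero.

It follows that $e^{-\lambda y}g(y)$ is unimodal on $[j-\theta,j]$ for $j\neq0$; let $y_j$ be its peak. On $J$, the function $e^{-\lambda y}F(y)$ goes from $1$ to $0$, and stays in $[0,1]$ by \eqref{eq:sign} with varying $\eta$. Having at most one critical point there, it is monotone. Thus $e^{-\lambda y}g(y)$ increases on $[-\theta,0]$, and we put $y_0=0$.

The total increase of $g$ on $[j-\theta,j]$ is at most
\[\int_{j-\theta}^{y_j}(g'-\lambda g)+\max(\lambda,0)\int_{j-\theta}^jg\ \leq\ g(y_j)+|\lambda|\int_{j-\theta}^jg.\]
Since $|y_j|\geq(1-\theta)|j|$, part (b) and \eqref{eq:period} bound the sum over $j$ by
\[(1+|\lambda|)\theta+\frac{\pi\tau}{48(1-\theta)^2}+|\lambda|(1+|\lambda|)\frac{\theta^2}2\leq V.\]
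The total variation is twice the total increase.
\end{proof}

\section{Proof of the explicit formula}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $0<\theta<1$. Since $(1-e^{-2\pi i\theta})^{-1}=\frac12-\frac i2\cot\pi\theta$, we can rewrite \eqref{eq:W} as
\begin{equation}\label{eq:W2}
W_\theta(s)=\ell\,\frac{q_\theta(z-2\pi i)-q_\theta(\lambda)}{e^{2\pi i\theta}-1}.
\end{equation}
Its only pole with $0\leq\Im s\leq T$ is $s=\sigma$. Let $\mu$ be the finite measure with mass $\frac{a_n}n(x/n)^{c-1}$ at $\log(n/x)$. We claim that
\begin{equation}\label{eq:id}
\frac1{x^{1-\sigma}}\sum_{n\leq x}\frac{a_n}{n^\sigma}+\int D_{\theta,\lambda}(u/\ell)\,d\mu(u)=Z_\theta(x).
\end{equation}

Suppose first that $\sigma<c$. The left side is $\int F(u/\ell)d\mu(u)$. By Proposition~\ref{prop:family}(a) and Fourier inversion, this equals
\[\frac1\pi\Im\int_c^{c+iT}W_\theta(s)A(s)x^{s-1}ds.\]
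Move the path to $\mathcal C$ followed by $\mathcal L$. This produces the sum over non-real poles. On $\mathcal C$, split $W_\theta=W_\theta^\circ+iW_\theta^\star$. The function $W^\circ_\theta(s)A(s)x^{s-1}$ is real on $\R$. So $2i$ times the imaginary part of its integral over $\mathcal C$ is its integral over the loop formed by $\mathcal C$ and its mirror image. This produces the sum over real poles, and \eqref{eq:id} follows.

Both sides of \eqref{eq:id} are real-analytic in $\sigma>b$. For the sum over real poles, write it as an integral over a fixed thin loop enclosing them and $\sigma$. Hence \eqref{eq:id} holds for $\sigma\geq c$ as well.

Now $-D_{\theta,\lambda}\leq g$. The set $\{g>t\}$ is a union of $N(t)$ intervals, each of length at most $\theta$, and $\int_0^\infty N(t)dt\leq V$ by Proposition~\ref{prop:family}(c). Apply \eqref{eq:H} to each interval and integrate over $t$:
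\[\int_{[-\Delta,\Delta]}g(u/\ell)\,d\mu(u)\leq\ell M\,m_\theta(\lambda)+\varepsilon V.\]
For $|u|>\Delta$, use $g(u/\ell)\leq\pi\tau/(4T^2u^2)$. This proves the upper bound.

For the lower bound, use \eqref{eq:id} with $1-\theta$, together with $D_{1-\theta,\lambda}(y)\leq g_{\theta,-\lambda}(-y)$. For $\theta=0$, take $M=0$ and $\varepsilon=\mu(\R)$, and let $\theta\to0^+$.
\end{proof}

To obtain \eqref{eq:const}, take $b$ close to $1$, $c=1+1/\log x$ and $\Delta=\log^{2/3}x$. Covering by short intervals shows that \eqref{eq:H} holds with $M+o(1)$ and $\varepsilon=o(1)$. The integrals and $\err$ then tend to $0$, and only the residue at $1$ remains.

\section{Optimality for arbitrary poles}\label{sec:opt}

\subsection{Limit measures}
Write $\kappa=1-\sigma>0$. Say that a translation bounded measure $\nu\geq0$ \emph{fits $p$ up to $T$} if
\begin{equation}\label{eq:fit}
\int F\,d\nu=\int F(u)p(u)\,du
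\end{equation}
for all continuous $F\ll1/(1+u^2)$ with spectrum in $[-T,T]$.

It is enough to check \eqref{eq:fit} for Schwartz functions with spectrum in a slightly larger interval. Indeed, we can then apply it to $F(u)\chi(\delta u)$, where $\chi$ is Schwartz with compact spectrum and $\chi(0)=1$, and let $\delta\to0$.

For a character $\omega$ of $\Gamma$, the \emph{twist} $f_\omega$ of $f=\sum_{t\in\Gamma}f_te^{itu}$ has coefficients $\omega(t)f_t$. Twisting $p$ twists $w$, $E$ and $\tilde E$, and conjugates $\mathcal T$ by a unitary operator.

\begin{lemma}\label{lem:limit}
Take a sequence in $\mathcal A$, and let $\mu_x$ have mass $(\log x)^{1-k}a_n/n$ at $\log(n/x)$. There is a $T'>T$ with the following property. Every sequence $x_j\to\infty$ has a subsequence along which $x_j^{it}\to\omega(t)$ on $\Gamma$ and $\mu_{x_j}\to\nu$ vaguely, where $\nu$ fits $p_\omega$ up to $T'$, and $\nu\leq M\,du$ if $M<\infty$. Along it,
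\begin{equation}\label{eq:port}
\int_{u<0}e^{\kappa u}d\nu\leq\liminf R(x_j)\leq\limsup R(x_j)\leq\int_{u\leq0}e^{\kappa u}d\nu.
\end{equation}
\end{lemma}

\begin{proof}
Choose $T''>T'>T$ so that $A$ is regular at $1+it$ for $T\leq|t|\leq T''$. The sum of the polar parts of $A$ on the segment is $\int_0^\infty\Pi(u)e^{-(s-1)u}du$, where $\Pi(u)=u^{k-1}p(u)+O(u^{k-2})$ as $u\to\infty$. Let $A_0$ be $A$ minus this sum. For a Schwartz function $F(u)=\int\varphi(t)e^{-itu}dt$ with spectrum in $[-T'',T'']$, and $\delta>0$,
\[\sum_n\frac{a_n}{n^{1+\delta}}F(\log n-v)=\int_0^\infty\Pi(u)e^{-\delta u}F(u-v)\,du+\int\varphi(t)A_0(1+\delta+it)e^{itv}dt.\]
Let $\delta\to0$, first for some non-zero $F\geq0$. This gives $\sum_{|\log n-v|\leq1}a_n/n\ll(1+|v|)^{k-1}$, and so
\[\mu_x([u,u+1])\ll(1+|u|/\log x)^{k-1}.\]
We may now let $\delta\to0$ for every $F$. The Riemann--Lebesgue lemma gives $\int F\,d\mu_x=\int F(u)p(u+\log x)du+o(1)$. The assertions follow from these two facts, compactness and \eqref{eq:cap}.
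\end{proof}

\subsection{The extremal measures}\label{sec:ext}
Put $Q=\frac M{i\pi}(e^{i\pi P/M}-1)$, or $Q=P$ if $M=\infty$. Then $w=\Re Q$. The frequencies of $Q$ are non-negative, and only finitely many lie in any bounded interval.

Let $\mathcal B$ be the uniform closure of the span of the $e^{itu}$, $t\geq0$. Its elements extend holomorphically to the upper half-plane, and tend uniformly to their mean as $\Im z\to\infty$.

Assume in this subsection and the next that the data are non-degenerate. Let $E_1=[QE]$, so that $\tilde E=E+\frac{i\pi}ME_1$. Write $f^\#(z)=e^{iTz}\overline{f(\bar z)}$.

\begin{lemma}\label{lem:E}
The series $E$ converges absolutely and is invertible in $\mathcal B$. On $\R$, we have $\Re(E_1\overline E)=e_0>0$. The function $\Theta=E^\#/E$ satisfies $|\Mean\Theta|<1$.
\end{lemma}

\begin{proof}
Expand $\mathcal T^{-1}=K^{-1}\sum_j(1-\mathcal T/K)^j$ with $K$ large, and apply it to $1$. The $j$th term has exponentially small $\ell^2$ norm and $O(j^d)$ non-zero coefficients, where $\Gamma\cong\Z^d$. So the series converges in $\ell^1$. Also $e_0=\langle\mathcal T^{-1}1,1\rangle>0$.

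The frequencies of $QE-E_1$ exceed $T$. Since $[wE]=1$, those of $\overline QE-2+E_1$ are negative. Modulo series with only positive frequencies, therefore,
\[E_1\overline E\equiv Q|E|^2,\qquad\overline{E_1}E\equiv2e_0-Q|E|^2.\]
The real function $2\Re(E_1\overline E)-2e_0$ thus has only positive frequencies, and so it vanishes.

Now replace $Q$ by $1-t+tQ$, $0\leq t\leq1$. The solution $E^{(t)}$ depends continuously on $t$ in $\ell^1$, and $E^{(0)}=1$. By the identity just proved, $|E^{(t)}|\geq\delta>0$ on $\R$, uniformly in $t$. If $E^{(t)}$ is invertible in $\mathcal B$, its inverse has norm at most $1/\delta$, so every element at distance less than $\delta$ from it is invertible. We reach $t=1$ in finitely many steps.

Finally, $|\Theta|=1$ on $\R$. If $|\Mean\Theta|=1$, then $\Theta$ is constant, and $[wE^\#]=\Theta$. But reflecting $[wE]=1$ gives $[wE^\#]=e^{iTu}$.
\end{proof}

In particular $|\Theta|<1$ in the upper half-plane. Hence $\Theta=e^{i\Phi}$ on $\R$, with $\Phi'=T-2\Im(E'/E)>0$. For $\phi\in\mathcal B$ with $\|\phi\|_\infty<1$, let
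\[C_\phi=\frac{E_1+\phi E_1^\#}{E-\phi E^\#}\in\mathcal B.\]
By Lemma~\ref{lem:E},
\begin{equation}\label{eq:C}
\Re C_\phi=\frac{e_0(1-|\phi|^2)}{|E|^2|1-\phi\Theta|^2}\ \text{ on }\R,\qquad
C_\phi-Q=\frac{E_1-QE}E+\frac{2e_0\phi\,e^{iTz}}{E(E-\phi E^\#)}.
\end{equation}
Let $f_\phi=\Re P_\phi$, where $P_\phi=\frac M{i\pi}\log(1+\frac{i\pi}MC_\phi)$, or $P_\phi=C_\phi$ if $M=\infty$.

\begin{lemma}\label{lem:f}
The function $f_\phi$ is uniformly almost periodic, with values in a compact subset of $(0,M)$. The difference $f_\phi-p$ has no frequencies in $(-T,T)$, and none in $[-T,T]$ if $\Mean\phi=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:C}, the values of $C_\phi$ lie in a closed disc inside the right half-plane. This gives $P_\phi\in\mathcal B$ and the first claim.

Again by \eqref{eq:C}, the frequencies of $C_\phi-Q$ are $\geq T$, and are $>T$ if $\Mean\phi=0$. This settles the case $M=\infty$. If $M<\infty$, the same holds for $h=\frac{i\pi}Me^{-i\pi P/M}(C_\phi-Q)$. For $\Im z$ large, $h$ is small and $P_\phi-P=\frac M{i\pi}\log(1+h)$, because $0<r_0<M$. Expand the logarithm.
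\end{proof}

\begin{lemma}\label{lem:nu}
For $\phi=\varrho e^{2i\alpha}$ and $\varrho\to1^-$, we have $f_\phi\,du\to\nu_\alpha$ vaguely, and $\nu_\alpha$ fits $p$ up to $T$. The function $B_\alpha\tilde B_\alpha$ has only real zeros and satisfies the growth conditions of Lemma~\ref{lem:interp}. The zeros of $B_\alpha$ are simple. If $M<\infty$, then $(B_\alpha\tilde B_\alpha)'$ is positive at the zeros of $\tilde B_\alpha$ and negative at those of $B_\alpha$.
\end{lemma}

\begin{proof}
We have $2iB_\alpha(z)=e^{-i(\alpha+Tz/2)}E(z)(1-e^{2i\alpha}\Theta(z))$. So the zeros of $B_\alpha$ are real and simple, and $|B_\alpha(z)|\asymp e^{T|\Im z|/2}$ for $|\Im z|$ large. If $M=\infty$, the Poisson kernel in \eqref{eq:C} concentrates at these zeros with the masses $2\pi e_0/(|E|^2\Phi')$, as in \eqref{eq:mass}.

If $M<\infty$, then
\[1+\frac{i\pi}MC_\phi=\frac{\tilde E-\phi\tilde E^\#}{E-\phi E^\#}\longrightarrow N:=\frac{\tilde B_\alpha}{B_\alpha}.\]
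Taking arguments, we see that $f_\phi\to M\one_{N<0}$ almost everywhere. In the upper half-plane, $\Im N\geq0$, and $N\to e^{i\pi r_0/M}$ uniformly as $\Im z\to\infty$, by \eqref{eq:C}. Hence $\Im N>0$ there, and $\tilde B_\alpha$ has real zeros and the same growth as $B_\alpha$. The two functions have no common zero, since $\Im(\tilde E\overline E)=\pi e_0/M\neq0$. Both $N$ and $-1/N$ preserve the upper half-plane, and so have positive derivative at their zeros. This gives the stated signs.

By Lemma~\ref{lem:f}, each $f_\phi\,du$ fits $p$ up to $T$. Testing against translates of the Fej\'er kernel bounds its mass on unit intervals in terms of $T$ and $\|p\|_\infty$ alone. So we may pass to the limit in \eqref{eq:fit}.
\end{proof}

\subsection{The non-degenerate case}

\begin{proposition}\label{prop:CMS}
Let $\nu$ fit $p$ up to $T$, with $\nu\leq M\,du$ if $M<\infty$. Then
\[U^-(0)\leq\int_{u<0}e^{\kappa u}d\nu\leq\int_{u\leq0}e^{\kappa u}d\nu\leq U^+(0).\]
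\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:interp} to $G=B_\alpha\tilde B_\alpha$, with $\alpha=\alpha_+$ for $v=0$. The resulting $F$ satisfies $\int F\,d\nu=\int F\,d\nu_\alpha$. For the upper bound, it is thus enough to show that $D=F-e^{\kappa u}\one_{u\leq0}$ satisfies $\int D\,d\nu\geq\int D\,d\nu_\alpha$.

If $M<\infty$, then $H(0)=G'(0)>0$, and we take $\eta=0$. By \eqref{eq:sign}, $D\leq0$ where $\nu_\alpha$ has density $M$, and $D\geq0$ almost everywhere else. The inequality follows. For $\alpha=\alpha_-$ the signs are reversed, which gives the lower bound.

If $M=\infty$, then $H=B_\alpha^2/z$. Take $J$ just to the right of $0$, and let $\eta\to0^+$ in \eqref{eq:sign}. We get $D\geq0$, with equality on the support of $\nu_\alpha$. Taking $J$ just to the left of $0$ gives instead $F\leq e^{\kappa u}\one_{u<0}$, again with equality on that support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}\textup{(a)}]
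The value $U^\pm(v)$ for $p$ is the value $U^\pm(0)$ for the twist $p(\cdot+v)$. Moreover, $U^\pm(0)$ depends continuously on the twist. Indeed, $E_\omega$ and $\tilde E_\omega$ are continuous in $\omega$, uniformly on horizontal strips; the zeros defining $\nu_\alpha$ are simple; and the measures are uniformly translation bounded. The bounds now follow from Lemma~\ref{lem:limit} and Proposition~\ref{prop:CMS}, applied to $p_\omega$.

For sharpness, we approximate $U^\pm(v)$ by an integral $\int_{-\infty}^ve^{\kappa(u-v)}f(u)du$. Start with $\alpha=\alpha_\pm$. If $M=\infty$, change $\alpha$ slightly, so that the atom at $v$ moves to the left for $U^+$ and to the right for $U^-$. This is possible because $\Phi'>0$. By Lemma~\ref{lem:nu}, we may then take $f=f_\phi$ with $\phi=\varrho e^{2i\alpha}$ and $\varrho$ near $1$.

By dominated convergence, we may replace $\phi$ by $\varrho e^{2i\alpha}e^{i\delta u}$ with $\delta>0$ small. Now $f_\phi-p$ has no frequencies in $[-T,T]$. Replacing it by one of its Bochner--Fej\'er means, we obtain a trigonometric polynomial $f=\sum_tf_te^{itu}$ with $0<f<M$. Its part with $|t|\leq T$ is $p$, and its integral is within $\epsilon/2$ of $U^\pm(v)$.

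Let $a_n=f(\log n)\log^{k-1}n$. Then $A(s)=(-1)^{k-1}\sum_tf_t\zeta^{(k-1)}(s-it)$, and the sequence lies in $\mathcal A$. By Euler summation,
\[R(x)=\int_{-\infty}^0e^{\kappa u}f(u+\log x)\,du+o(1).\]
Dirichlet's approximation theorem gives $x_j\to\infty$ with $x_j^{it}\to e^{itv}$ for all frequencies $t$ of $f$. These $x_j$ are as required.
\end{proof}

\subsection{The degenerate case}

\begin{lemma}\label{lem:deg}
Let $w$ be a real trigonometric polynomial with frequencies in $\Gamma$, such that $\mathcal T\geq\delta$ fails for every $\delta>0$. If $T'>T$, then at most one measure fits $w$ up to $T'$.
\end{lemma}

\begin{proof}
Suppose that $\nu$ does. By density, the form $\int|F|^2w$ is non-negative on $L^2$ functions with spectrum in $[0,T']$. Write $T'=T+4\eta$ and $S=T+3\eta$. Fix a Schwartz function $\chi$ with spectrum in $[0,\eta]$ and $\chi(0)=1$.

For a trigonometric polynomial $f$ with frequencies in $[0,S]$,
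\begin{equation}\label{eq:avg}
\int|f(u)\chi(u-v)|^2d\nu(u)=\int|f(u)\chi(u-v)|^2w(u)\,du
\end{equation}
is a non-negative trigonometric polynomial in $v$, with mean $\|\chi\|_2^2\Mean(|f|^2w)$.

It is enough to find such an $f\neq0$ with $\Mean(|f|^2w)=0$. Then \eqref{eq:avg} vanishes identically, so $\nu$ is supported on the zeros of $f$. If $u_0$ is a zero of order $m$, the test function $|f(u)\chi(u-u_0)|^2/(u-u_0)^{2m}$ determines $\nu(\{u_0\})$. If $\Gamma$ is discrete, then $\mathcal T$ is a singular finite matrix, and $f$ exists. So assume that $\Gamma$ is dense.

\emph{Step 1: a null vector in $L^2$.} Choose polynomials $f_j$ with frequencies in $[0,T]$, $\Mean|f_j|^2=1$ and $\Mean(|f_j|^2w)\leq1/j$. Averaging over $v$, we find $v_j$ such that $F_j(u)=f_j(u+v_j)\chi(u)$ satisfies
\[j\int|F_j(u)|^2w(u+v_j)\,du+\|F_j\|_2^2<3\|\chi\|_2^2\,|F_j(0)|^2.\]
Normalize so that $F_j(0)=1$. Along a subsequence, $w(\cdot+v_j)$ tends uniformly to a twist $w^*$, and $F_j$ tends weakly to some $F$ with $F(0)=1$. The form $\int|\cdot|^2w^*$ is non-negative, hence weakly lower semicontinuous. So $F$ is a null vector for it.

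Null vectors form a closed subspace, which contains $e^{itu}F$ for $0\leq t\leq\eta$. Hence it contains $F\chi=\int\varphi(t)e^{itu}dt$, where $\varphi\neq0$ is continuous and supported in $[0,T+2\eta]$. Translating $\varphi$, we may assume that its support begins at $0$. By Cauchy--Schwarz, every linear combination $\varphi^*$ of the translates $\varphi(\cdot-t_0)$, $0\leq t_0\leq\eta$, satisfies
\begin{equation}\label{eq:null}
\sum_sw^*_s\,\varphi^*(t-s)=0\qquad(0\leq t\leq S).
\end{equation}

\emph{Step 2: a null polynomial.} Fix a finite generating set of $\Gamma$ containing the frequencies of $w$. Let $X_n$ consist of the elements of $\Gamma\cap[0,S]$ of word length at most $n$, and let $Y_n=X_n\cap(0,\eta)$. Finitely many $\Gamma$-translates of $(0,\eta)$ cover $[0,S]$, so $|X_{n-n_0}|\leq C|Y_n|$ for some constants $n_0,C$. As $|X_n|$ grows at most polynomially, there is an $n$ with $|X_{n+1}|<(1+1/C)|X_{n-n_0}|$. For this $n$, we have $|X_{n+1}\setminus X_n|<|Y_n|$.

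For each $t\in Y_n$, one of our translates of $\varphi$ is non-zero at $t$ and vanishes at all smaller points of $Y_n$. These translates are linearly independent on $Y_n$. So some combination $\varphi^*$ vanishes on $X_{n+1}\setminus X_n$ but not identically on $Y_n$.

By \eqref{eq:null}, the polynomial $f^*=\sum_{t\in X_n}\varphi^*(t)e^{itu}$ is such that $w^*f^*$ has no frequency in $X_n$. Thus $\Mean(|f^*|^2w^*)=0$. Undoing the twist gives $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}\textup{(b)}]
Twists of degenerate data are degenerate. By Lemma~\ref{lem:limit}, it is therefore enough to show that at most one $\nu$, with $\nu\leq M\,du$ if $M<\infty$, fits $p$ up to a given $T'>T$. For $M=\infty$ this is Lemma~\ref{lem:deg}. Let $M<\infty$ and $\nu=f\,du$.

Fix $T<T_1<T_2<T'$ and a smooth real $\beta$, equal to $0$ on $(-\infty,T_2]$ and to $1$ on $[T',\infty)$. For $\Im z>0$, put
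\[K(z)=\frac1\pi\int\beta(t)e^{itz}dt\ll\frac{e^{-T_2\Im z}}{|z|^2},\qquad P_\nu(z)=P(z)+\int K(z-u)(f-p)(u)\,du.\]
On each horizontal line, $\Re K$ differs from the Poisson kernel by a function with spectrum in $[-T',T']$. Hence $\Re P_\nu$ is the Poisson integral of $f$, and lies in $[0,M]$.

So $C=\frac M{i\pi}(e^{i\pi P_\nu/M}-1)$ has non-negative real part, and $C-Q\ll e^{-T_2\Im z}$ for $\Im z\geq1$. Thus $\Re C$ is the Poisson integral of a translation bounded measure $\tilde\nu\geq0$. This measure determines $C$, and hence $\nu$.

Let $F=\int\varphi(t)e^{itu}dt$ be Schwartz, with spectrum in $[-T_1,T_1]$. It is the Poisson integral at height $y$ of $F_y=\int e^{y|t|}\varphi(t)e^{itu}dt$. By Plancherel's theorem, $\|F_y\|_1\ll\|(1+|u|)F_y\|_2\ll ye^{T_1y}$ for $y\geq1$. Therefore
\[\int F\,d\tilde\nu-\int Fw\,du=\int F_y(u)\,\Re(C-Q)(u+iy)\,du\longrightarrow0\qquad(y\to\infty).\]
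So $\tilde\nu$ fits $w$ up to a height greater than $T$. Discard the frequencies of $w$ beyond that height, and apply Lemma~\ref{lem:deg}.
\end{proof}

\section{The case of \texorpdfstring{$\Lambda(n)$}{Lambda(n)}}\label{sec:lambda}

Let $A=-\zeta'/\zeta$. We will use the following known estimates, in which $\gamma$ runs over the ordinates of the non-trivial zeros $\rho$.

\begin{enumerate}
\item[(i)] For $t\geq1000$ and $0<a\leq1$, at most $\frac25\log t+4+\frac a\pi\log\frac t{2\pi}$ zeros have $|\gamma-t|\leq a$, and at most $\frac t{2\pi}\log\frac t{2\pi}$ have $0<\gamma\leq t$ \cite[Cors.~B.2, B.3]{CH}.
\item[(ii)] For $s=u+it$, $-1\leq u\leq2$, $t\geq10^7-1$, we have $\frac{\zeta'}\zeta(s)=\sum_{|\gamma-t|\leq1}\frac1{s-\rho}+O^*(5\log t)$ \cite[Prop.~B.8, with $a=1$, $\sigma_+=2$]{CH}.
\item[(iii)] For $|s-1|\leq2$, we have $|A(s)-\frac1{s-1}|\leq|A(-1)+\frac12|<\frac32$, since the Taylor coefficients at $1$ alternate in sign \cite[Lemma A.7]{CH}.
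\item[(iv)] Let $t_0=2\cdot10^4$. Then $\sum_{0<\gamma\leq t_0}\frac2\gamma<\frac1{2\pi}\log^2\frac{t_0}{2\pi}$ \cite[proof of Prop.~7.7]{CH}. If $\phi$ is continuous and decreasing on $[t_0,T]$, with $0\leq\phi(t)\leq1/t$, then \cite[Lemmas B.1, B.4]{CH}
\[\sum_{t_0<\gamma\leq T}2\phi(\gamma)\leq\frac1\pi\int_{t_0}^T\phi(t)\log\frac t{2\pi}dt+0.0009.\]
Also $\sum_{\gamma>0}\gamma^{-2}<0.0232$ \cite[\S3.1]{FJ}.
\item[(v)] An interval of length $Y>1$ contains at most $2Y/\log Y$ primes \cite[Thm.~2]{MV}, and $\psi(y)\leq1.04y$ \cite[Thm.~12]{RS}.
\item[(vi)] For $x>2$, $|\psi(x)-x|\leq9.23x(\log x)^{3/2}\exp(-0.847\sqrt{\log x})$ \cite{FKS}.
\end{enumerate}

Until \S\ref{sec:concl}, assume that $T\geq10^7-1$, $x\geq9T^2$ and $\sigma\in\{0,1\}$. Write $L=\log x>34.4$, and take $b=-1$ and $c=1+1/L$. Then $0<\lambda\leq1.03\ell$.

\subsection{Estimates on weights}

\begin{lemma}\label{lem:weight}
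For $\frac14\leq\theta\leq\frac34$ and $0<\xi<1$,
\[\Omega:=2\pi\xi\left|\frac{q_\theta(2\pi i(\xi-1))-q_\theta(0)}{e^{2\pi i\theta}-1}\right|\leq1-\xi^3.\]
\end{lemma}

\begin{proof}
Let $a=\pi(1-\xi)$, $\beta=1-2\theta$ and $X_\theta(t)=(\cos\beta t-\cos t)^2+(\sin\beta t-\beta\sin t)^2$. A direct computation gives
\[\Omega^2=\frac{\pi^2\xi^2}{\sin^2a}\cdot\frac{X_\theta(a)}{X_\theta(\pi)},\qquad X_\theta'(t)=4(1-\beta^2)\sin t\,\sin\theta t\,\sin(1-\theta)t.\]
Since $y\cot y$ is concave on $(0,\pi)$, the logarithmic derivative of $X_\theta'/X_{1/4}'$ is non-negative there. Hence $X_\theta/X_{1/4}$ is non-decreasing, and $\Omega$ is largest for $\theta=\frac14$. In that case, with $v=\pi\xi/2$ and $y=\sin v$, we have $X_{1/4}(a)=(1-y)^2(3y^2+4y+2)$, and so
\[\Omega^2=v^2\Bigl(\frac1{y^2}-\frac12-\frac y{1+y}\Bigr)=v^2\cot^2v\,\Bigl(1+\frac{y^2}{2(1+y)^2}\Bigr).\]

Let $\xi\leq\frac12$. Then $y^{-2}-v^{-2}\leq2-16/\pi^2<\frac12$, and $\frac y{1+y}\geq2(\sqrt2-1)\xi$ by concavity. The first expression gives $\Omega^2\leq1-2\xi^3$.

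Let $\xi\geq\frac12$. The partial fraction expansion of the tangent gives $\tan\frac{\pi t}2\leq\frac{\pi t}{2(1-t^2)}$ on $[0,1)$. With $t=1-\xi$, the second expression gives
\[\Omega\leq\frac3{\sqrt8}\cdot\frac{\pi^2}4\cdot\frac{1-\xi}{2-\xi}<2.62\,\frac{1-\xi}{2-\xi}.\]
This suffices, since $(2-\xi)(1+\xi+\xi^2)\geq2.625$ on $[\frac12,1]$.
\end{proof}

We also need some crude bounds for $\frac14\leq\theta\leq\frac34$. We have $|e^{2\pi i\theta}-1|\geq\sqrt2$, and $|q_\theta|\leq2$ on the lines $\Im z\in\pi+2\pi\Z$. By the maximum principle and Cauchy's estimate, $|q_\theta'|\leq2/\pi$ on $\R$, and $|q'_\theta|\leq1$ for $|\Im z|\leq1$. Likewise, the function
\[\Upsilon(z)=\frac{q_\theta(z-2\pi i)}{e^{2\pi i\theta}-1}-\frac1z\]
is holomorphic and bounded by $\sqrt2+1/\pi$ for $-\pi\leq\Im z\leq3\pi$. So $|\Upsilon'|\leq0.6$ for $0\leq\Im z\leq2\pi$. By \eqref{eq:W2},
\begin{equation}\label{eq:W3}
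W_\theta(s)=\frac1{s-\sigma}+\ell\,\Upsilon(z)-\frac{\ell\,q_\theta(\lambda)}{e^{2\pi i\theta}-1}.
\end{equation}

\subsection{Sums over zeros and integrals}

\begin{proposition}\label{prop:Z}
Assume the Riemann hypothesis up to height $T$, and that $|A(u+iT)|\leq L^2$ for $-1\leq u\leq c$. Let $\mathrm{Main}=1$ if $\sigma=0$, and $\mathrm{Main}=L-\gamma_0$ if $\sigma=1$. Then, for $\frac14\leq\theta\leq\frac34$,
\[Z_\theta(x)=\mathrm{Main}+\frac\pi T(1-2\theta)+O^*\Bigl(\frac{C_T}{\sqrt x}+\frac{74}{T^2}\Bigr).\]
\end{proposition}

\begin{proof}
\emph{Real poles.} Since $q_\theta(0)=1-\theta$ and $|q_\theta'|\leq2/\pi$ on $\R$, the residue at $1$ is $\mathrm{Main}+\ell(\frac12-\theta)+O^*(\ell^2)$. For $\sigma=0$, there is also the residue $-(\log2\pi)/x=O^*(T^{-2})$ at $0$.

\emph{Non-trivial zeros.} Let $\rho=\frac12+i\gamma$ with $0<\gamma<T$. In \eqref{eq:W3}, replace $\rho-\sigma$ by $i\gamma$ and $\lambda$ by $0$, and then apply Lemma~\ref{lem:weight}. We get
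\[|W_\theta(\rho)|\leq\frac1\gamma-\frac{\gamma^2}{T^3}+\frac1{2\gamma^2}+\ell^2.\]
By (i) and (iv),
\[2\sum_{0<\gamma<T}|W_\theta(\rho)|\leq\frac1{2\pi}\log^2\frac T{2\pi}-\frac1{3\pi}\log\frac T{2\pi}+\frac1{9\pi}+0.025.\]
This is at most $C_T$, because $(\frac1{3\pi}-\frac1{10})\log\frac T{2\pi}>0.08$.

\emph{The path $\mathcal L$.} By \eqref{eq:W2}, $|W_\theta(u+iT)|\leq\frac{\sqrt2}\pi\ell^2(c-u)$. Since $\int_{-\infty}^c(c-u)x^{u-1}du=e/L^2$, the horizontal part contributes at most $0.4\ell^2$. On the vertical part, $|W_\theta|\leq2$ by \eqref{eq:W3}, and $|A|\leq\log T+7$ by the functional equation. It contributes less than $T^{-2}$.

\emph{The path $\mathcal C$.} Deform it to the upper semicircle $|s-1|=1/L$, followed by the real segment down to $-1$. On this path, $|W_\theta^\star(s)|\leq\frac12\ell^2|s-c|\leq\ell^2|s-1|$, and $|(s-1)A(s)|\leq4$ by (iii). The contribution is at most $\frac4\pi\ell^2(\pi e+1)/L\leq0.4\ell^2$.

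Finally, $1.8\ell^2+2/T^2\leq74/T^2$.
\end{proof}

\subsection{The sieve term}

\begin{proposition}\label{prop:sieve}
Let $K=\log\frac x{3T}$, $\theta=\frac K{2L}\in[\frac14,\frac12)$ and $\Delta=\frac12$. There are $M,\varepsilon$ satisfying \eqref{eq:H} for $a_n=\Lambda(n)$ such that
\[\ell M\,m_\theta(\pm\lambda)+\err\leq\frac{\pi\theta}T-\frac{0.18}{TL}+\frac{81}{T^2}.\]
\end{proposition}

\begin{proof}
We have $(x/n)^{1/L}\log n\leq L$ for all $n$. So every term in \eqref{eq:H} is at most $L/y\leq\sqrt e\,L/x$.

The function $Y/\log Y$ is concave for $Y\geq e^2$. Bounding it by its tangent at $x/3T$, we see from (v) that an interval of length $Y$ contains at most
\[\frac2K\Bigl(\Bigl(1-\frac1K\Bigr)Y+\frac x{3TK}\Bigr)\]
primes; this is trivial for $Y<e^2$. In our case, $Y=y(e^h-1)\leq(1+\ell)hy$.

Higher powers occur for at most $1.5L$ exponents. As $h\leq\pi/T$, each exponent gives at most $1+2.02\sqrt x/T\leq2.4\sqrt x/T$ of them. Together they contribute at most $6L^2/(T\sqrt x)\leq0.009/(TL)$. Thus \eqref{eq:H} holds with
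\[M=\frac{1+\ell}\theta\Bigl(1-\frac1K\Bigr),\qquad\varepsilon=\frac1{TL}\Bigl(\frac{\sqrt e}{6\theta^2}+0.009\Bigr).\]
By Proposition~\ref{prop:family}(b),
\[\ell M\,m_\theta(\pm\lambda)\leq\frac{\pi\theta}T-\frac\pi{2TL}+0.51\ell^2.\]

Since $\tau\leq2\theta$, we have $V/\theta\leq1.001+\frac2{15(1-\theta)^2}$. This convex function is at most $5\theta$ at both ends of $[\frac14,\frac12]$. Hence $V\leq5\theta^2$, and $\varepsilon V\leq1.39/(TL)$.

By (v), $\sum_{y\leq n\leq ey}\Lambda(n)/n\leq1.04e$. As $(x/n)^{c-1}\leq e$, the second term of $\err$ is at most
\[\frac\pi{4T^2}\cdot2\cdot1.04e^2\sum_{j\geq0}\bigl(j+\tfrac12\bigr)^{-2}\leq\frac{60}{T^2}.\]
Add the three bounds.
\end{proof}

\subsection{Conclusion}\label{sec:concl}

\begin{proof}[Proof of Corollary \ref{cor:psi}]
Suppose first that $L\geq T/2000$, so that $L\geq5000$. By (vi), $|\psi(t)-t|\leq t/\log^4t$ for $t\geq x$. Moreover,
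\[\sum_{n\leq x}\frac{\Lambda(n)}n-L+\gamma_0=\frac{\psi(x)-x}x-\int_x^\infty\frac{\psi(t)-t}{t^2}dt.\]
So both quantities are at most $L^{-3}\leq1/T$, and we are done.

Now let $L<T/2000$. By (i), some $T'\in[T-1,T]$ is at distance at least $1/(2\log T)$ from all ordinates, and at most $\log T$ ordinates lie within $1$ of it. By (ii), $|A(u+iT')|\leq2\log^2T+5\log T\leq L^2$ for $-1\leq u\leq2$.

Apply Theorem~\ref{thm:A} and Propositions~\ref{prop:Z} and~\ref{prop:sieve} at height $T'$. Both quantities are at most
\[\frac\pi{T'}(1-\theta)+\frac{C_{T'}}{\sqrt x}-\frac{0.18}{T'L}+\frac{155}{T'^2},\qquad\text{where}\quad1-\theta=\frac12\Bigl(1+\frac{\log3T'}L\Bigr).\]
Replacing $T'$ by $T$ in the first two terms costs at most $\pi/T'^2$. Since $0.18/L>360/T'$, the negative term absorbs the rest.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Let $T_0=3\cdot10^{12}$, so that $C_{T_0}<112.41$. For $x\geq9T_0^2$, both claims follow from Corollary~\ref{cor:psi} and \cite{PT}, since $\log3T_0\leq\frac12\log x$.

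For $9\cdot10^{14}\leq x<9T_0^2$, take $T=\sqrt x/3=T_0e^{-t}$. This gives $|\psi(x)-x|\leq(\frac{9\pi}4+C_T)\sqrt x$, so we need $C_{T_0}-C_T\geq\frac{9\pi}4(1-e^{-t})$. That holds because $C_{T_0}-C_T\geq8\min(t,1)$.

For $x<9\cdot10^{14}$, we have $|\psi(x)-x|\leq42\sqrt x$. For $x>10^9$ this follows from \cite[Cor.~1.2]{CH} with $T=10^7$, and for smaller $x$ from the computed bound $\sqrt{2x}$ in \cite[Lemma 9.2]{CH}.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Prior work on \texorpdfstring{$\psi(x)$}{psi(x)}}
The bound $\frac\pi{3\cdot10^{12}}x+113.67\sqrt x$ of \cite[Cor.~1.3]{CH} is overtaken by (vi) only near $x=e^{2394}$; see \cite[\S1]{BFKNW} for a recent account. The table lists constants $\epsilon$ with $|\psi(x)-x|\leq\epsilon x$ for all $x\geq x_0$. Both columns rest on the verification in \cite{PT}.

\begin{center}
\begin{tabular}{@{}rll@{}}
\toprule
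$\log x_0$&Chirre--Helfgott&Corollary~\ref{cor:psi}\\
\midrule
$60$&$1.169\cdot10^{-11}$&$1.131\cdot10^{-11}$\\
$70$&$1.119\cdot10^{-12}$&$8.18\cdot10^{-13}$\\
$100$&$1.048\cdot10^{-12}$&$6.80\cdot10^{-13}$\\
$150$&$1.048\cdot10^{-12}$&$6.28\cdot10^{-13}$\\
$1000$&$1.048\cdot10^{-12}$&$5.40\cdot10^{-13}$\\
\bottomrule
\end{tabular}
\end{center}

A zero-free half-plane $\Re s>7/8$ has been announced in \cite{OAI}; we do not use it. Assuming it, Fiori and Jaskari \cite{FJ} prove that $|\psi(x)-x|<0.04934x^{3/4}\log^2x+0.02636425x^{7/8}$ for $x\geq21$. Their bound is stronger than ours for $\log x\geq200$, and weaker for $60\leq\log x\leq195$.

\subsection{What remains}
Theorem~\ref{thm:B} is asymptotic. It has no rate of convergence, and we have made it explicit, through Theorem~\ref{thm:A}, only when $p$ is constant.

We do not claim that Corollary~\ref{cor:psi} is optimal for the primes themselves. Its limiting constant $\frac\pi{2T}$ corresponds to $M=2$, the constant in the Brun--Titchmarsh inequality. By Theorem~\ref{thm:B}, going below it requires information other than that density bound and the poles up to height $T$.

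\begin{thebibliography}{BFKNW}

\bibitem[BFKNW]{BFKNW} S.~Broadbent, A.~Fiori, H.~Kadiri, N.~Ng and K.~Wilk, \emph{Bounds for Mertens sums}, arXiv:2608.01498.

\bibitem[CG]{CG} E.~Carneiro and F.~Gon\c calves, \emph{Extremal problems in de Branges spaces: the case of truncated and odd functions}, arXiv:1412.1050.

\bibitem[CH]{CH} A.~Chirre and H.~A.~Helfgott, \emph{Optimal bounds for sums of non-negative arithmetic functions}, arXiv:2512.15709.

\bibitem[CH2]{CH2} A.~Chirre and H.~A.~Helfgott, \emph{Optimal bounds for sums of bounded arithmetic functions}, arXiv:2511.14736.

\bibitem[CL]{CL} E.~Carneiro and F.~Littmann, \emph{Entire approximations for a class of truncated and odd functions}, J. Fourier Anal. Appl. 19 (2013).

\bibitem[CMS]{CMS} E.~Carneiro, M.~B.~Milinovich and K.~Soundararajan, \emph{Fourier optimization and prime gaps}, Comment. Math. Helv. 94 (2019).

\bibitem[FJ]{FJ} A.~Fiori and M.~Jaskari, \emph{Explicit bounds for the prime number theorem}, arXiv:2609.23222.

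\bibitem[FKS]{FKS} A.~Fiori, H.~Kadiri and J.~Swidinsky, \emph{Sharper bounds for the Chebyshev function $\psi(x)$}, J. Math. Anal. Appl. 527 (2023).

\bibitem[GV]{GV} S.~W.~Graham and J.~D.~Vaaler, \emph{A class of extremal functions for the Fourier transform}, Trans. Amer. Math. Soc. 265 (1981).

\bibitem[H\"o]{Ho} L.~H\"ormander, \emph{A new proof and a generalization of an inequality of Bohr}, Math. Scand. 2 (1954), 33--45.

\bibitem[HV]{HV} J.~J.~Holt and J.~D.~Vaaler, \emph{The Beurling--Selberg extremal functions for a ball in Euclidean space}, Duke Math. J. 83 (1996).

\bibitem[KLS]{KLS} S.~Klassert, D.~Lenz and P.~Stollmann, \emph{Discontinuities of the integrated density of states for random operators on Delone sets}, Comm. Math. Phys. 241 (2003).

\bibitem[KN]{KN} M.~G.~Kre\u\i n and A.~A.~Nudel'man, \emph{The Markov moment problem and extremal problems}, Amer. Math. Soc., 1977.

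\bibitem[LS]{LS} F.~Littmann and M.~Spanier, \emph{Extremal signatures}, arXiv:1609.03987.

\bibitem[MV]{MV} H.~L.~Montgomery and R.~C.~Vaughan, \emph{The large sieve}, Mathematika 20 (1973).

\bibitem[OAI]{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026.

\bibitem[PT]{PT} D.~Platt and T.~Trudgian, \emph{The Riemann hypothesis is true up to $3\cdot10^{12}$}, Bull. Lond. Math. Soc. 53 (2021).

\bibitem[RR]{RR} Sz.~Gy.~R\'ev\'esz and A.~de Roton, \emph{Generalization of the effective Wiener--Ikehara theorem}, arXiv:1210.2284.

\bibitem[RS]{RS} J.~B.~Rosser and L.~Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. 6 (1962).

\bibitem[RSW]{RSW} L.~Rodman, I.~M.~Spitkovsky and H.~J.~Woerdeman, \emph{Carath\'eodory--Toeplitz and Nehari problems for matrix valued almost periodic functions}, Trans. Amer. Math. Soc. 350 (1998), 2185--2227.

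\bibitem[SW]{SW} I.~M.~Spitkovsky and H.~J.~Woerdeman, \emph{The Carath\'eodory--Toeplitz problem for almost periodic functions}, J. Funct. Anal. 115 (1993).

\end{thebibliography}
\end{document}
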